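\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
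\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mm}{/\!\!/}

\title{Stratification for homotopical groups at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the localizing and colocalizing subcategories of modules over the cochains $C^*(B\cG,R)$ on any $p$-local compact group $\cG$, for every $p$-complete commutative ring spectrum $R$ whose homotopy ring is even, regular, and Noetherian. For Morava $E$-theory, the classification extends to all extensions of $p$-local compact groups by Postnikov pieces of finite type. It thus covers $\pi$-finite spaces, string groups, and every loop space whose mod $p$ cohomology is finitely generated as an algebra over the Steenrod algebra.
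\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The modules over a ring spectrum can rarely be listed, but one can ask which of them can be built from which. Let $A$ be a commutative ring spectrum with Noetherian homotopy ring. Following Benson, Iyengar, and Krause \cite{BIK11a,BIK12}, one calls $\Mod_A$ canonically stratified if the answer depends only on support, so that localizing subcategories correspond to subsets of $\Spec^h(\pi_*A)$. Costratification is the analogous statement for colocalizing subcategories. Their work on modular representations \cite{BIK11b,BIK12} establishes both for the mod $p$ cochains on a finite $p$-group, and Benson and Greenlees \cite{BG14} took up the case of compact Lie groups.

Barthel, Castellana, Heard, and Valenzuela \cite{BCHV19} proved stratification and costratification for $C^*(B\cG,\F_p)$, where $\cG=(S,\cF)$ is a $p$-local compact group whose Sylow subgroup $S$ approximates a compact Lie group. Castellana and G\'omez \cite{CG26} recently removed the hypothesis on $S$, and further spaces with Noetherian mod $p$ cohomology are treated in \cite{BCHV22,BCHS}. For finite groups, other coefficients are understood as well: see \cite{Bar22,BIKP} for discrete rings and \cite{BCHNP} for Morava $E$-theory. The version of Chouinard's theorem in \cite{CG26} allows ring spectra as coefficients, but under a finiteness condition which excludes Morava $E$-theory whenever $S$ is infinite.

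Here we enlarge both the class of coefficients and the class of groups. By a \emph{Postnikov piece} we mean a space with finitely many components, each of which has finite fundamental group and finitely many nonzero higher homotopy groups, all finitely generated over $\Z_p$. A \emph{higher $p$-local compact group} is given by a connected space $X$, thought of as its classifying space, and a map $X\to B\cG$ whose fiber is a Postnikov piece. Our main result is the following.

\begin{thm*}[Theorem \ref{thm:main}]
Suppose that either
\begin{enumerate}
\item[(a)] $X=B\cG$ for a $p$-local compact group $\cG$, and $R$ is a $p$-complete commutative ring spectrum with $\pi_*R$ even, regular, and Noetherian; or
\item[(b)] $X$ is a higher $p$-local compact group, and $R$ is a Morava $E$-theory at $p$ of any height.
\end{enumerate}
Then $R^*X$ is Noetherian, and $\Mod_{C^*(X,R)}$ is canonically stratified and costratified.
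\end{thm*}

The case $R=\F_p$ of (a) is the theorem of \cite{BCHV19,CG26}; other examples are $\Z_p$, $ku_p^\wedge$, and $KU_p^\wedge$. Part (b) has no mod $p$ counterpart, since $H^*(K(\Z/p,2),\F_p)$ is not Noetherian. It applies to every connected Postnikov piece and to the $p$-completion of $B\mathrm{String}(d)$. It also has a consequence which makes no reference to fusion systems.

\begin{thm*}[Corollary \ref{cor:loop}]
Let $G$ be a loop space whose mod $p$ cohomology is finitely generated as an algebra over the Steenrod algebra, and let $E$ be a Morava $E$-theory at $p$. Then $\Mod_{C^*(BG,E)}$ is canonically stratified and costratified.
\end{thm*}

The main theorem does not extend to all spaces with Noetherian mod $p$ cohomology, nor to Postnikov towers with infinite fundamental group; see Example \ref{ex:sharp}. We do not know whether it holds for all spaces with Noetherian $E$-cohomology.

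\subsection*{Summary of results and methods}

The descent theorem of \cite{BCHV19} needs two inputs: a version of Chouinard's theorem, and a lifting property which is deduced from Quillen stratification. We first show that the second input is unnecessary if the first is proved in terms of thick ideals. We work with modules that behave like residue fields and call them points. If the points over a prime fell into two classes, then the completed local ring at that prime would contain a nontrivial idempotent.

\begin{thm*}[Theorem \ref{thm:points}, Proposition \ref{prop:descent}]
A Noetherian commutative ring spectrum $A$ with enough points is canonically stratified and costratified. If $A$ lies in the thick ideal generated by commutative $A$-algebras which have enough points and whose homotopy is finitely generated as a $\pi_*A$-module, then $A$ has enough points.
\end{thm*}

The use of residue fields goes back to Neeman \cite{Nee92} and to Hovey, Palmieri, and Strickland \cite{HPS97}, and the thick ideal condition is Mathew's descendability \cite{Mat16}. Related descent results appear in \cite{BCHS,BHSZ}.

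Next, we construct a stable transfer for $BS\to B\cG$ with coefficients in any local system of $p$-complete spectra (Theorem \ref{thm:transfer}). This refines the transfers of Ragnarsson \cite{Rag06} and of \cite{BCHV19}, and like the latter it uses the finite approximations of Gonzalez \cite{Gon16}. It reduces the main theorem to the case of a Postnikov piece $Y$.

We treat $Y$ by induction on the rank of its homotopy groups. If $\pi_1Y$ acts nontrivially on $\pi_*Y\otimes\Q$, we descend to the proper covers of $Y$ and to the zero locus of a twisted cohomology class, which has smaller rank (Proposition \ref{prop:zero}). This replaces Chouinard's theorem. If the action is trivial, we descend to the product of a $\pi$-finite space with a space whose $E$-cohomology is a power series ring. There we use the character theory of Hopkins--Kuhn--Ravenel, Stapleton, and Lurie \cite{HKR00,Sta13,Lur19}. The necessary finiteness statements come from an Eilenberg--Moore theorem based on the computations of Ravenel and Wilson \cite{RW80}; for earlier work on the Morava $K$-theory of Postnikov towers, see \cite{HRW98}.

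\subsection*{Outline of the document}

Section \ref{sec:rec} collects the facts about support that we need, and Section \ref{sec:descent} contains the abstract descent argument. In Section \ref{sec:groups} we prove the finiteness statements and construct the transfer. The main theorem and its consequences are proved in Section \ref{sec:strat}.

\subsection*{Conventions}

Commutative ring spectra are $\mathbb{E}_\infty$-rings, and all ring-theoretic notions are graded. We write $\langle\mathcal{S}\rangle$ for the thick tensor ideal generated by $\mathcal{S}$, and $M\mm x$ for the Koszul object on a finite sequence $x$. If $x$ acts nilpotently on $M$, then $M\in\Thick(M\mm x)$. Hence $\Thick(A\mm x)$ depends only on the radical of $(x)$.

A commutative ring spectrum is \emph{even regular} if its homotopy ring is even and Noetherian, and the maximal ideal of each localization at a homogeneous prime is generated by a regular sequence. Such a ring spectrum is complex orientable. A module over it is compact exactly when its homotopy is finitely generated, and we then call the module \emph{finite}. From Section \ref{sec:groups} on, $R$ is $p$-complete and even regular. We abbreviate $C^*(X,R)$ to $R^X$.

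We fix a Morava $E$-theory $E$ of height $n\ge1$, with perfect residue field $k$ and maximal ideal $\fm=(u_0,\dots,u_{n-1})$, where $u_0=p$. We put $u_n=1$, and we give $K=E\mm\fm$ a homotopy associative product over $E$. A \emph{lattice} is a finitely generated free $\Z_p$-module.

\section{Recollections on support and stratification}\label{sec:rec}

Let $A$ be a commutative ring spectrum which is Noetherian, meaning that $\pi_*A$ is. For $\fp\in\Spec^h(\pi_*A)$, put $\kappa(\fp)=A_\fp\mm\fp$. The local cohomology functor is $\Gamma_\fp=\Gamma_\fp A\otimes_A-$, and the local homology functor is $\Lambda^\fp=\Hom_A(\Gamma_\fp A,-)$. Both are idempotent. We use the following facts; see \cite{BIK08,BIK11a,BIK12} and \cite[Sec.~2]{BCHV19}.

\begin{enumerate}
\item[(S1)] The category $\Gamma_\fp\Mod_A$ is compactly generated by $\kappa(\fp)$. In particular, every compact $A_\fp$-module with $\fp$-power torsion homotopy lies in $\Thick(\kappa(\fp))$.
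\item[(S2)] The local to global principles hold. Therefore $\Mod_A$ is canonically stratified if and only if, for each $\fp$, all nonzero objects of $\Gamma_\fp\Mod_A$ generate the same localizing subcategory. It is canonically costratified if and only if, for each $\fp$, all nonzero objects of $\Lambda^\fp\Mod_A$ generate the same colocalizing subcategory.
\item[(S3)] The module $\Gamma_\fp A$ is indecomposable. Indeed, $\pi_*\End_A(\Gamma_\fp A)$ is the $\fp$-adic completion of $(\pi_*A)_\fp$, which has no nontrivial idempotents.
\end{enumerate}

Since $A$ generates $\Mod_A$, we always have $N\otimes_AM\in\Loc(M)$ and $\Hom_A(N,M)\in\Coloc(M)$.

\section{Points and descent}\label{sec:descent}

\subsection{A criterion for (co)stratification}

\begin{defn}
A \emph{point} of $A$ is a nonzero $A$-module $P$, with a unital multiplication in the homotopy category of $\Mod_A$, such that for every $A$-module $M$:
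\begin{enumerate}
\item $P\otimes_AM$ is zero or $\Loc(P\otimes_AM)=\Loc(P)$, and
\item $\Hom_A(P,M)$ is zero or $\Coloc(\Hom_A(P,M))=\Coloc(P)$.
\end{enumerate}
We say that $A$ \emph{has enough points} if it is Noetherian and every $\kappa(\fp)$ lies in the thick ideal generated by the points of $A$.
\end{defn}

\begin{thm}\label{thm:points}
If $A$ has enough points, then $\Mod_A$ is canonically stratified and costratified.
\end{thm}

\begin{proof}
Fix $\fp$ and points $P_1,\dots,P_r$ with $\kappa(\fp)\in\langle P_1,\dots,P_r\rangle$. By (1), either $\Gamma_\fp P_i=0$ or $P_i\in\Gamma_\fp\Mod_A$. After applying $\Gamma_\fp$, we may assume the latter for all $i$.

Let $P'$ be the sum of those $P_i$ with $\Loc(P_i)=\Loc(P_1)$, and let $P''$ be the sum of the others. If $P_i\otimes P_j\neq0$, then $\Loc(P_i)=\Loc(P_j)$ by (1). Hence $P'\otimes P''=0$. Any map $P_i\otimes M\to P_j\otimes N$ factors through $P_j\otimes P_i\otimes M$, so there are no nonzero maps between $\langle P'\rangle$ and $\langle P''\rangle$ in either direction. It follows that $\kappa(\fp)\simeq\kappa'\oplus\kappa''$ with $\kappa'\in\langle P'\rangle$ and $\kappa''\in\langle P''\rangle$.

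Both summands are compact in $\Gamma_\fp\Mod_A$, so $\Loc(\kappa')$ and $\Loc(\kappa'')$ are again orthogonal in both directions. Thus $\Gamma_\fp A$ is the sum of an object of each, and by (S3) it lies in one of them. Since $\Gamma_\fp A\otimes P_1\ne0$, we conclude that $\Gamma_\fp A\in\Loc(\kappa')\subseteq\Loc(P_1)$.

For nonzero $M\in\Gamma_\fp\Mod_A$, we now have $M\simeq\Gamma_\fp A\otimes M\in\Loc(P_1\otimes M)\subseteq\Loc(M)$. Hence $\Loc(M)=\Loc(P_1)$. For nonzero $N\in\Lambda^\fp\Mod_A$, we have
\[
N\simeq\Hom_A(\Gamma_\fp A,N)\in\Coloc(\Hom_A(P_1,N))\subseteq\Coloc(N),
\]
hence $\Coloc(N)=\Coloc(P_1)$. The theorem follows from (S2).
\end{proof}

\subsection{Descent}

A commutative $A$-algebra $B$ is \emph{module-finite} if $\pi_*B$ is a finitely generated $\pi_*A$-module. We do not require $B$ to be a compact $A$-module.

\begin{prop}\label{prop:descent}
Let $A$ be Noetherian, and let $\mathcal{B}$ be a collection of module-finite commutative $A$-algebras with enough points. If $\kappa(\fp)\in\langle\mathcal{B}\rangle$ for all $\fp$, for instance if $A\in\langle\mathcal{B}\rangle$, then $A$ has enough points.
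\end{prop}

\begin{proof}
Let $P$ be a point of $B\in\mathcal{B}$. Restriction of scalars preserves limits and colimits, and
\[
P\otimes_AM\simeq P\otimes_B(B\otimes_AM),\qquad \Hom_A(P,M)\simeq\Hom_B(P,\Hom_A(B,M)).
\]
So $P$ is a point of $A$. As $P\otimes_BN$ is a retract of $P\otimes_A(P\otimes_BN)$, restriction carries the thick ideal generated by the points of $B$ into the one generated by the points of $A$.

The module $\kappa(\fp)\otimes_AB$ is compact over $B_\fp$, and its homotopy has finite length. It is the sum of its localizations at the finitely many primes $\fq$ of $\pi_*B$ over $\fp$, and these lie in $\Thick(\kappa(\fq))$ by (S1). Finally,
\[
\kappa(\fp)\in\Thick(\kappa(\fp)\otimes\kappa(\fp))\subseteq\langle\kappa(\fp)\otimes B\mid B\in\mathcal{B}\rangle. \qedhere
\]
\end{proof}

If $A$ is even regular and $\fq$ is a prime, let $K_\fq$ be the quotient of $A_\fq$ by a regular sequence generating its maximal ideal. It has an associative unital product in the homotopy category \cite{Str99}, and $\pi_*K_\fq$ is a graded field. Hence $K_\fq\otimes_AM$ and $\Hom_A(K_\fq,M)$ are sums of suspensions of $K_\fq$ for every $M$. A nonzero such sum generates the same localizing and colocalizing subcategories as $K_\fq$, since it is a retract of the corresponding product.

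\begin{lem}\label{lem:abelian}
If $R'$ is even regular and $H$ is a finite abelian group, then $(R')^{BH}$ has enough points.
\end{lem}

\begin{proof}
Embed $H$ in a torus $T$, and put $A=(R')^{BT}$ and $B=(R')^{BH}$. Then $A$ is even regular. By the Gysin sequences of the principal $T/H$-bundle $BH\to BT$, the algebra $B$ is a Koszul object over $A$. In particular $B$ is Noetherian, and $B\otimes_AB$ is the cochain algebra of $BH\times_{BT}BH\simeq BH\times T/H$.

The two projections of this space to $BH$ differ by a map $T/H\to BH$, which is null on each cell. So the cells of $T/H$ build $B\otimes_AB$ from copies of $B$ as a $B\otimes_{R'}B$-module. Conversely, $B$ is a $B\otimes_AB$-module. Thus $B$ and $B\otimes_AB$ generate the same localizing subcategory of bimodules, and for every $B$-module $N$ we obtain
\[
\Loc(N)=\Loc(B\otimes_AN),\qquad\Coloc(N)=\Coloc(\Hom_A(B,N)).
\]

Let $\fp$ be a prime of $\pi_*B$ lying over $\fq$, and put $P=B\otimes_AK_\fq$. Then $\kappa(\fp)\in\langle P\rangle$. As $A$-modules, $P$, $P\otimes_BM$, and $\Hom_B(P,M)$ are sums of suspensions of $K_\fq$. By the displayed formulas, all nonzero $B$-modules of this kind generate the same localizing subcategory and the same colocalizing subcategory. So $P$ is a point.
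\end{proof}

\section{Higher homotopical groups}\label{sec:groups}

\subsection{Local systems and parameters}

A local system $L$ on a space $Y$ is a functor from $Y$ to spectra or to $R$-modules. We write $C^*(Y,L)$ for its limit and $L_0$ for its fiber at a base point. For $f\colon Z\to Y$, the left and right adjoints of pullback are $f_!$ and $f_*$. We use two standard facts.

\begin{enumerate}
\item[(L1)] Let $c$ be the sequence of Chern classes of a principal bundle $Z\to Y$ whose group is a torus or a unitary group. For a local system $L$ of $R$-modules, iterated Gysin sequences give $C^*(Y,L)\mm c\simeq C^*(Z,L)$.
\item[(L2)] Let $Y'\to Y$ be a mod $p$ equivalence of connected spaces, where $\pi_1Y$ is a finite $p$-group. If $L$ has $p$-complete fibers, then $C^*(Y,L)\simeq C^*(Y',L)$. The reason is that every $\F_p[\pi_1Y]$-module has a natural finite filtration with trivial action on the layers.
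\end{enumerate}

Let $Y$ have finitely many components. A class in $R^*Y$ is \emph{reduced} if it vanishes at every point. A finite sequence $c$ of reduced classes of even degree is a system of \emph{parameters} for $Y$ if $R^Y\mm c$ is a finite $R$-module.

\begin{lem}\label{lem:nakayama}
Let $c$ be a finite sequence of reduced even classes. Then $C^*(Y,L)$ is $c$-complete for every local system $L$ of $R$-modules. If $C^*(Y,L)\mm c$ is finite over $R$, then $\pi_*C^*(Y,L)$ is a finitely generated $R_*[[c]]$-module.
\end{lem}

\begin{proof}
The module $C^*(Y,L)$ is the limit of the fibers of $L$, on which $c$ acts by zero, so it is complete. For a module $M$ and a single element $x$, the quotient $\pi_*M/x$ embeds in $\pi_*(M\mm x)$. Now apply Nakayama's lemma for derived complete modules, one element at a time.
\end{proof}

So if $Y$ has parameters, then $R^Y$ is Noetherian. If a system of parameters for $Z$ is pulled back from reduced classes on $Y$, then $R^Z$ is module-finite over $R^Y$. When $R^*Y$ is known to be Noetherian, $c$ is a system of parameters exactly when $R^*Y/(c)$ is finitely generated as an $R_*$-module. This condition depends only on the radical of $(c)$.

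The next lemma is a form of the argument of Evens \cite{Eve61}.

\begin{lem}\label{lem:covers}
Let $\widetilde Y\to Y$ be a Galois cover with finite group $\pi$, and suppose that $\widetilde Y$ has parameters of degree two. Then $Y$ has parameters. If $Z\to Y$ is a map with pullback $\widetilde Z\to\widetilde Y$, and $R^{\widetilde Z}$ is module-finite over $R^{\widetilde Y}$, then $R^Z$ is module-finite over $R^Y$. This applies to $Z=\widetilde Y/H$ for every $H\le\pi$.
\end{lem}

\begin{proof}
Let $z$ be one of the parameters, and let $t\in R^2(\mathbb{CP}^\infty)$ be an orientation. By the Thom isomorphism for the complex regular representation, the Evens norm of $t-z$ is a class in $R^*(Y\times\mathbb{CP}^\infty)=R^*Y[[t]]$. It restricts to $\prod_{g\in\pi}(t-gz)$. Taking the coefficients of $t^i$ for $i<|\pi|$, for all $z$, we obtain reduced classes $a$ on $Y$ which are parameters for $\widetilde Y$.

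Let $b$ be the Chern classes of the regular representation. The module $R^{\widetilde Z}\mm a$ is finite. By (L1), $R^Z\mm(a,b)$ is the cochain spectrum of the closed manifold $U(|\pi|)/\pi$ with local coefficients in this module, so it is finite too. Thus $(a,b)$ is a system of parameters for $Z$, and in particular for $Z=Y$.
\end{proof}

\subsection{Lattice spaces}

The \emph{rank} of a connected Postnikov piece $Y$ is $\sum_{i\ge2}\dim_{\Q_p}(\pi_iY\otimes\Q)$. A \emph{lattice space} is a simply connected Postnikov piece with torsion-free homotopy groups. An \emph{isogeny} is a map of connected Postnikov pieces with $\pi$-finite fiber.

For a Postnikov piece $Y$ and a lattice $M$, the groups $H^i(Y,M)$ are finitely generated over $\Z_p$. An isogeny with connected fiber induces an isomorphism on $H^*(-,M)\otimes\Q$. We also note that multiplication by $p$ on $K(M,m)$ induces zero on reduced mod $p$ cohomology, since the cohomology is generated by Steenrod operations on the classes of degree $m$.

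\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item Let $Y$ be a connected Postnikov piece such that $\pi_1Y$ acts trivially on $\pi_iY\otimes\Q$ for $i\geq 2$. Let $u\colon Y\to W$ be a map to a lattice space which is onto on rational homotopy groups. Then $u$ factors as an isogeny $Y\to V$ with connected fiber, followed by a map of lattice spaces $V\to W$ which is onto on homotopy groups.
\item Every map from a lattice space $V$ to a $\pi$-finite space becomes null after composition with some isogeny of lattice spaces $U\to V$.
\item Let $V\to K(M,m)$ be a map of lattice spaces which is onto on $\pi_m$. Then multiplication by some power of $p$ on $K(M,m-1)$ lifts to $\Omega V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F$ be the fiber of $u$, and let $Y_i\to Y_{i-1}$ be the Moore--Postnikov stage with fiber $K(\pi_iF,i)$. The map $Y_1\to V_1:=W$ is an isogeny with connected fiber. Suppose that such an isogeny $Y_{i-1}\to V_{i-1}$ over $W$ is given. Let $M$ be the quotient of $\pi_iF$ by its torsion; $\pi_1Y$ acts trivially on it. The image of the $k$-invariant in $H^{i+1}(Y_{i-1},M)$, multiplied by a suitable power of $p$, comes from a class on $V_{i-1}$. The fiber $V_i$ of this class receives an isogeny from $Y_i$ with connected fiber. At the last stage we obtain a map $V\to W$ which is onto on rational homotopy groups and whose fiber is a lattice space. Its connecting homomorphisms therefore vanish, which gives the remaining claims.

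(2) The obstructions to lifting through the Whitehead tower of the target lie in cohomology with finite coefficients. It thus suffices to find, for each $j$, an isogeny $U\to V$ which is zero on $H^i(-,\F_p)$ for $0<i\le j$. Let $K(M,m)\to V\to V'$ be the top Postnikov fibration, with $k$-invariant $\gamma$. By induction, choose $U'\to V'$ with the required property up to degree $\max(j,m+1)$. Then $\gamma|_{U'}=p\gamma'$ for some $\gamma'$. The fiber $U$ of $\gamma'$ maps to $V$, inducing multiplication by $p$ on $K(M,m)$. This map is zero on the $E_2$-term of the Serre spectral sequence in total degrees $1,\dots,j$, so it raises the Serre filtration in these degrees. A composite of $j+1$ such maps is as required.

(3) We construct a map $\prod_iK(\pi_iV,i-1)\to\Omega V$ which is multiplication by a power of $p$ on each homotopy group. The claim then follows by choosing a splitting of $\pi_mV\to M$. Suppose that such a map $\Pi\to\Omega\tau_{<j}V$ is given. Then $H^*(\Omega\tau_{<j}V,\Z_p)\otimes\Q$ is a connected commutative Hopf algebra generated in degrees less than $j$. It has no nonzero primitives of degree $j$ \cite[Prop.~4.17]{MM65}, so the next $k$-invariant of $\Omega V$ is torsion. Its pullback to $\Pi$ is the Bockstein of a class with finite coefficients, and is killed by precomposition with a power of $p$. We may then lift $\Pi$ to $\Omega\tau_{\le j}V$ and multiply with the inclusion of the fiber.
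\end{proof}

\subsection{An Eilenberg--Moore theorem}

We need the following results of Ravenel and Wilson \cite{RW80}, in the form given for all primes by Hopkins and Lurie \cite[Secs.~2--3]{HL13}. For the last assertion of (E1), see also \cite{Lur19}.

\begin{enumerate}
\item[(E1)] For a finitely generated $\Z_p$-module $M$ and $m\ge n+2$, the space $K(M,m)$ is $K$-acyclic. For a $\pi$-finite space $\Phi$, the $E$-module $E^\Phi$ is finite.
\item[(E2)] For a lattice $M$ and $2\le m\le n+1$, the ring $E^*K(M,m)$ is a power series ring over $E^*$ on finitely many reduced classes of degree zero. The resulting formal group is $p$-divisible.
\item[(E3)] If $2\le m\le n$, then the Cartier dual of this $p$-divisible group is connected. Consequently, the Pontryagin algebra has the form
\[
K_0K(M,m)\cong k[t_1^{1/p^\infty},\dots,t_e^{1/p^\infty}]/(t_1,\dots,t_e),
\]
as it is the ring of functions on the Tate module of the dual; see \cite[Sec.~3.3]{SW13}.
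\end{enumerate}

The augmentation ideal of the algebra in (E3) is idempotent and consists of nilpotent elements. Its image in a finite-dimensional algebra is therefore zero. So this algebra acts \emph{trivially}, that is, through the augmentation, on every finite-dimensional module.

\begin{lem}\label{lem:EM}
Let $W=K(M,m)$ for a lattice $M$, put $G=\Omega W$, and let $L$ be a local system of $R$-modules on $W$. The canonical map
\[
C^*(W,L)\otimes_{R^W}R\longrightarrow L_0
\]
is an equivalence in each of the following cases:
\begin{enumerate}
\item $m=2$ and $L_0$ is $p$-complete;
\item $R=E$, $3\le m\le n+1$, $L_0$ is $\fm$-complete, and $K_0G$ acts trivially on $\pi_*(K\otimes_EL_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), $W$ is the $p$-completed classifying space of a torus, and we apply (L1) and (L2).

In case (2), $E$ is a Koszul object over $E^W$. So both sides are $\fm$-complete and commute with $K\otimes_E-$, and we may replace $L$ by $K\otimes_EL$. Filter $C^*(W,L)=\Tot(L_0^{G^\bullet})$ by the spectra $\Tot(\tau_{\ge s}(L_0^{G^\bullet}))$. This filtration is complete and exhaustive. It is a module over the filtered commutative ring obtained in the same way from $E^W$. Since $K_*G$ is even, the homotopy of the associated graded is the cohomology of a cobar complex, namely
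\[
\Ext_{K_0G}(k,\pi_*L_0).
\]

We claim that $\Ext_{K_0G}(k,k)=k[\eta_1,\dots,\eta_e]$ with $\eta_i\in\Ext^2$. By (E3) and the K\"unneth theorem, it suffices to consider $P/t$, where $P=k[t^{1/p^\infty}]$. The augmentation ideal of $P$ is flat and idempotent, so $k\otimes^{\mathbf L}_Pk\simeq k$. Hence $\mathbf{R}\Hom_{P/t}(P/t\otimes^{\mathbf L}_Pk,k)\simeq k$. The complex $P/t\otimes^{\mathbf L}_Pk$ has homology $k$ in degrees $0$ and $1$, so it is the fiber of a map $\eta\colon k\to k[2]$. The long exact sequence now gives $\Ext_{P/t}(k,k)=k[\eta]$. Since the action on $\pi_*L_0$ is trivial, the displayed group is $k[\eta_1,\dots,\eta_e]\otimes_k\pi_*L_0$.

The complex $E^0(G^\bullet)$ consists of power series rings over $E_0$, and it reduces modulo $\fm$ to the cobar complex of $k$. The cohomology of the latter is even, so that of the former is $E_0[\eta_1,\dots,\eta_e]$. Thus the spectral sequence of $E^W$ collapses, and the $\eta_i$ lift to elements $y_i$ of the filtered ring. The filtered Koszul object on $y$ is equivalent to $\tau_{\ge*}E$, as one checks on associated graded objects. So the filtered version of the canonical map has the form $C^*(W,L)\mm y\to\tau_{\ge*}L_0$. Both filtrations are complete, and on the homotopy of the associated graded objects the map is the identity of $\pi_*L_0$.
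\end{proof}

\begin{prop}\label{prop:lattice}
Let $V$ be a lattice space with $\pi_iV=0$ for $i>n+1$.
\begin{enumerate}
\item If $f\colon V\to W=K(M,m)$ is a map of lattice spaces which is onto on $\pi_m$, with fiber $F$, then $E^V\otimes_{E^W}E\simeq E^F$.
\item The ring $E^*V$ is a power series ring over $E^*$ on finitely many reduced classes of degree zero. Their number depends only on the ranks of the groups $\pi_iV$.
\item If $L$ is a local system of finite $E$-modules on $V$, then $C^*(V,L)$ is a compact $E^V$-module, and $C^*(V,L)\otimes_{E^V}E\simeq L_0$.
\item If $Y\to V$ is an isogeny, then $E^Y$ is module-finite over $E^V$, and $E^Y\otimes_{E^V}E^Z\simeq E^{Y\times_VZ}$ for every map $Z\to V$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on the rank of $V$, the case of a point being clear.

(1) We may assume that $M\neq0$, so that $E^*F=E^*[[z]]$ by induction. By Lemma \ref{lem:EM} applied to $f_*E$, it suffices to show that $K_0G$ acts trivially on $K^0F=k[[z]]$ when $m\ge3$. By Lemma \ref{lem:lattice}(3), the orbit map $\partial\colon G\to F$ becomes null after precomposition with a power of $p$. Multiplication by $p$ on $G$ induces an injection on $E^0G$ by (E2), so $\partial^*z=0$. This means that the coaction $E^0F\to E^0(G\times F)=E^0G[[z]]$ preserves the ideal $(z)$. Hence $K_0G$ acts on each finite-dimensional quotient $k[[z]]/(z)^j$, necessarily trivially. So it acts trivially on $k[[z]]$.

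(2) Let $f\colon V\to W$ be the first nontrivial Postnikov section, and write $E^*W=E^*[[y]]$. By (1), the $y$-complete ring $E^V$ has even quotient $E^V\mm y\simeq E^F$. Nakayama's lemma, applied one variable at a time, shows that $E^*V$ is even and that $y$ is a regular sequence with quotient $E^*[[z]]$. After lifting $z$, we obtain $E^*V=E^*[[y,z]]$.

(3) Keep the notation of (2). By induction, the local system $(f_*L)\mm z$ on $W$ has fiber $C^*(F,L)\mm z\simeq L_0$. This is finite, so Lemma \ref{lem:EM} applies to it. Thus both maps in
\[
C^*(V,L)\mm(y,z)\longrightarrow C^*(F,L)\mm z\longrightarrow L_0
\]
are equivalences. Compactness follows from Lemma \ref{lem:nakayama}, as $E^V$ is even regular.

(4) The pushforward $L$ of $E$ along $Y\to V$ has finite fibers by (E1). By (3), $E^Y$ is a compact $E^V$-module, and the counit $E\otimes_{E^V}E^Y\to L$ is an equivalence of local systems on $V$. Pull it back to $Z$ and take the limit.
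\end{proof}

\begin{defn}
A Postnikov piece $Y$ is \emph{toral} if $\pi_2Y$ is torsion-free and $\pi_iY=0$ for $i>2$. It is \emph{admissible} for $R$ if it is toral, or if $R=E$ and $\pi_iY=0$ for $i>n+1$.
\end{defn}

By (E1), every Postnikov piece $Y$ has the same $E$-cochains as the admissible one $\tau_{\le n+1}Y$.

\begin{cor}\label{cor:parameters}
Every admissible Postnikov piece $Y$ has parameters. If $Y$ is simply connected, they can be chosen in degree two.
\end{cor}

\begin{proof}
By Lemma \ref{lem:covers}, we may assume that $Y$ is simply connected. If $Y$ is toral, then $R^*Y$ is a power series ring on classes of degree two. Otherwise, Lemma \ref{lem:lattice}(1) with $W=\ast$ gives an isogeny to a lattice space, and we apply Proposition \ref{prop:lattice}(2) and (4) together with the periodicity of $E$.
\end{proof}

\subsection{A stable transfer with local coefficients}

Let $\cG=(S,\cF)$ be a $p$-local compact group \cite{BLO07}, so that $\cF$ is a saturated fusion system on a discrete $p$-toral group $S$. The group $\pi_1B\cG$ is a finite $p$-group \cite[Prop.~4.4]{BLO07}, and $H^*(B\cG,\F_p)$ is degreewise finite \cite[Sec.~4.4]{BCHV19}. The space $BS_p^\wedge$ is a toral Postnikov piece, and the fiber of $BS\to BS_p^\wedge$ is $\F_p$-acyclic. So these two spaces have the same cochains with $p$-complete local coefficients. Write $\theta\colon BS_p^\wedge\to B\cG$ for the canonical map. We use three known results.

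\begin{enumerate}
\item[(F1)] If $S$ is finite, there are subgroups $P_i\le S$ and morphisms $\varphi_i\in\Hom_\cF(P_i,S)$ with $\sum_i[S:P_i]\equiv1\pmod p$, such that $\sum_i\tr_{P_i}^S\varphi_i^*$ is an idempotent of $H^*(BS,\F_p)$. Moreover, $\theta^*$ is an isomorphism onto the image of this idempotent \cite[Prop.~5.5, Thm.~5.8]{BLO03}.
\item[(F2)] There is a sequence of $p$-local finite groups $\cG_i=(S_i,\cF_i)$ with $S=\bigcup S_i$ and $\cF_i\subseteq\cF$. The maps $BS_i\to B\cG_i$ are compatible, and their homotopy colimit $p$-completes to $\theta$ \cite[Thm.~1]{Gon16}.
\item[(F3)] The group $S$ has a faithful unitary representation $\rho\colon S\to U(N)$ such that $\varphi^*\rho\cong\rho|_P$ for all $\varphi\in\Hom_\cF(P,S)$ \cite[Thm.~3.7]{CC17}.
\end{enumerate}

\begin{thm}\label{thm:transfer}
For local systems $L$ of $p$-complete spectra on $B\cG$, the restriction $C^*(B\cG,L)\to C^*(BS,L)$ has a retraction which is natural in $L$. If $S$ is finite, then every $\cF$-stable class in $R^*BS$ comes from a unique class in $R^*B\cG$.
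\end{thm}

\begin{proof}
We work with local systems of $p$-complete spectra, with unit $\bS$. Put $\Theta=\theta_!\bS$, and let $\varepsilon\colon\Theta\to\bS$ be the counit. Restriction is $\Hom(\varepsilon,L)$, so we need a section of $\varepsilon$.

Suppose first that $S$ is finite. Choose homotopies $\theta|_{BP_i}\simeq\theta\circ B\varphi_i$, and let $\omega_0$ be the sum of the composites
\[
\Theta\xrightarrow{\ \tr\ }(\theta|_{BP_i})_!\bS\simeq(\theta\circ B\varphi_i)_!\bS\longrightarrow\Theta.
\]
Then $\varepsilon\omega_0\simeq\varepsilon\circ\theta_!(v)$, where $v$ is an endomorphism of the unit over $BS$ of degree $\sum[S:P_i]$. So $v$ is invertible, and $\omega=\omega_0\circ\theta_!(v^{-1})$ satisfies $\varepsilon\omega\simeq\varepsilon$. We obtain a map
\[
\colim(\Theta\xrightarrow{\omega}\Theta\xrightarrow{\omega}\cdots)\longrightarrow\bS.
\]
Its cofiber $C$ is bounded below, and by (F1) the colimit of $C$ over $B\cG$ has no mod $p$ homology. A lowest nonzero group $H_j(C_0,\F_p)$ would have nonzero coinvariants under the finite $p$-group $\pi_1B\cG$, and these would contribute to that homology. Hence the displayed map is an equivalence.

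This has two consequences. First, $R^{B\cG}\simeq\lim(R^{BS},\omega^*)$. A stable class $c$ satisfies $\omega_0^*c=vc$, so $\omega^*c=c$ and $c$ comes from $B\cG$. Second, for every finite complex $Z\to B\cG$ and every $j$, the set
\[
\Sigma(Z,j)=\{\sigma\in\pi_0C^*(Z,\Theta/p^j)\mid\varepsilon\sigma=1\}
\]
is nonempty, since $C^*(Z,-)$ commutes with the telescope modulo $p^j$.

Now let $S$ be arbitrary, and let $B'$ be the telescope of the spaces $B\cG_i$ from (F2). Every finite subcomplex $Z\subseteq B'$ factors through some $B\cG_i$, so $\Sigma(Z,j)$ is again nonempty. The fiber of $\theta$ has degreewise finite mod $p$ homology, by the Serre spectral sequence and because $\pi_1B\cG$ is a finite $p$-group. So all homotopy groups of $C^*(Z,\Theta/p^j)$ and $C^*(Z,\bS/p^j)$ are finite. Therefore the higher limits over $(Z,j)$ vanish, and $\lim\Sigma(Z,j)\neq\varnothing$. This gives a section of $\varepsilon$ over $B'$, hence over $B\cG$ by (L2). The uniqueness claim follows from the existence of the retraction.
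\end{proof}

\subsection{Finiteness}

Let $f\colon X\to B\cG$ be a higher $p$-local compact group with fiber $F$. The pullback $X_S=X\times_{B\cG}BS_p^\wedge$ is a Postnikov piece, and it is toral if $F$ is contractible.

\begin{prop}\label{prop:finite}
Suppose that $F$ is contractible or that $R=E$. Then $R^X$ is Noetherian, and $R^X\to R^{X_S}$ is module-finite and has an $R^X$-linear retraction.
\end{prop}

\begin{proof}
The retraction comes from Theorem \ref{thm:transfer} applied to $f_*R$, which is a local system of $R^X$-modules. So every ideal of $R^*X$ is contracted from $R^*X_S$. The latter ring is Noetherian by Corollary \ref{cor:parameters}, hence so is $R^*X$. It remains to find parameters for $X_S$ which come from $X$.

\emph{Step 1: the base.} Let $c(\rho)$ be the Chern classes of the representation in (F3), and put $D=U(N)_{hS}$. The mod $p$ homology of $D$ is degreewise finite. It is also bounded, as $D$ is the homotopy colimit of the manifolds $U(N)/S_i$. So $R^D$ is finite, and $c(\rho)$ is a system of parameters for $BS$ by (L1).

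By Theorem \ref{thm:transfer}, the restriction of $c(\rho)$ to $BS_i$ extends uniquely to $B\cG_i$. These extensions are compatible, so they come from classes $c$ in $R^*B\cG$. Each entry of $\theta^*c-c(\rho)$ vanishes on every $BS_i$. It therefore has square zero, because the telescope is the union of two subspaces on which it vanishes. Thus $(\theta^*c)$ and $(c(\rho))$ have the same radical. This finishes the proof if $F$ is contractible, so let $R=E$ from now on.

\emph{Step 2: compactness.} We claim that the functor $L\mapsto C^*(B\cG,K\otimes_EL)\mm c$ preserves sums of local systems of $E$-modules. By Theorem \ref{thm:transfer} and Step 1, it suffices to prove this for
\[
C^*(BS,K\otimes_EL)\mm c(\rho)\simeq C^*(D,K\otimes_EL).
\]
By the filtration in (L2), the cohomology of $D$ with coefficients in $\F_p[\pi_1B\cG]$-modules vanishes above degree $N^2$, commutes with sums, and preserves finite-dimensionality. The claim follows from the Atiyah--Hirzebruch spectral sequence. The same spectral sequence, together with $\fm$-completeness, shows that $C^*(D,L)$ is finite whenever $L_0$ is.

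In other words, the dual $\kappa$ of the local system $K\mm c$ is compact. Let $j_r$ be the inclusion of the $r$-skeleton of $B\cG$, with $j_0$ the base point, and let $X^{(r)}$ be the pullback of $X$ along $j_r$. Since $\kappa\simeq\colim_r\kappa\otimes j_{r!}E$, the map $\kappa\otimes j_{r!}E\to\kappa$ has a section for some $r\ge2$. As $\kappa\otimes j_{0!}E$ is also compact, we can enlarge $r$ so that the section is compatible with the maps from $\kappa\otimes j_{0!}E$. Mapping into $f_*E$, we obtain a map $K^{X^{(r)}}\mm c\to K^X\mm c$ compatible with the restrictions to $K^F\mm c$.

The classes $c$ vanish on $F$, so $K^F\to K^F\mm c$ has an $E^F$-linear retraction. It follows that every class in $K^*F$ which extends to $X^{(r)}$ lies in the image $J$ of the composite $\pi_*(K^X\mm c)\to\pi_*(K^F\mm c)\to K^*F$. This image is a finitely generated $E^*X$-module.

\emph{Step 3: the fiber.} By Corollary \ref{cor:parameters}, $F$ has parameters $w$ of degree zero. Passing to symmetric functions of their orbits, we may assume that they are invariant under $\pi_1B\cG$. They define central classes in the multiplicative Serre spectral sequence for $K^*X^{(r)}$, which has $r+1$ columns and characteristic $p$. So $v=w_i^{p^r}$ and all its powers extend to $X^{(r)}$, and hence lie in $J$. Thus $v\in K^*F$ is integral over $E^*X$.

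Let $I$ be the augmentation ideal of $E^*X$. In $K^*F/I\cdot K^*F$, the class $v$ is a root of a monic polynomial over $k$. Since $v$ belongs to the Jacobson radical of $E^*F$, it is nilpotent in this quotient. The $E^*F$-module $K^*F$ has support $V(\fm)$, so $w$ lies in the radical of $(\fm,I)E^*F$. Choose even classes $a$ in $I$ which generate it up to radical. Then $E^*F/(\fm,a)$ is finite over $E_*$, and by completeness $a$ is a system of parameters for $F$.

The local system $L=(f_*E)\mm a$ thus has finite fibers. By Step 2, $E^{X_S}\mm(a,c(\rho))\simeq C^*(D,L)$ is finite. By Step 1, $(a,c)$ is then a system of parameters for $X_S$, and it comes from $X$.
\end{proof}

\section{Stratification}\label{sec:strat}

\subsection{A substitute for Chouinard's theorem}

The next proof uses the familiar fact that the multiplicative norm is exact modulo induced objects; compare \cite{HHR16}.

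\begin{prop}\label{prop:zero}
Let $Y$ be a connected admissible Postnikov piece, with universal cover $\widetilde Y$ and fundamental group $\pi$ of order $q$. Let $M\ne0$ be a lattice with an action of $\pi$ such that $M^\pi=0$. Suppose that $u\colon\widetilde Y\to W=K(M,m)$ is an equivariant map which is rationally onto on $\pi_m$. Let $Z$ be the fiber of $q^2u$, and put $Y'=Z_{h\pi}$. Then
\[
R^Y\in\big\langle R^{Y'},\ R^{\widetilde Y/H}\ \big|\ H\lneq\pi\big\rangle,
\]
and all these algebras are module-finite over $R^Y$.
\end{prop}

\begin{proof}
Put $A=R^{\widetilde Y}$ and $B=R^W$. These are commutative $R$-algebras with an action of $\pi$, and $\pi_*B=R_*[[y]]$.

We first show that the canonical map $A\otimes_BR\to R^Z$, formed using $q^2u$, is an equivalence. This can be checked without regard to the action. For $m=2$, it is Lemma \ref{lem:EM}(1). If $m>2$, then $R=E$, and we factor $q^2u$ as $\widetilde Y\to V\to W$ by Lemma \ref{lem:lattice}(1). Let $F$ be the fiber of $V\to W$. Proposition \ref{prop:lattice}(1) and (4) give
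\[
A\otimes_BE\simeq A\otimes_{E^V}E^F\simeq E^Z.
\]
In particular, $R^Z$ is a compact $A$-module, and the finiteness claims follow from Lemma \ref{lem:covers}.

Let $\mathcal{T}$ be the category of $A$-modules in local systems on $B\pi$ whose underlying $A$-module is compact. Let $\mathcal{Q}$ be its Verdier quotient by $\langle A^{\pi/H}\mid H\lneq\pi\rangle$. The norm
\[
\mathrm{N}\colon\Mod_A^\omega\to\mathcal{T},\qquad \mathrm{N}(D)=A\otimes_{A^{\otimes\pi}}D^{\otimes\pi},
\]
is symmetric monoidal. Here the tensor powers are taken over $R$, and $A^{\otimes\pi}\to A$ is the equivariant algebra map adjoint to the identity. For a cofiber sequence $D'\to D\to D''$, the object $\mathrm{N}(D)$ has a finite filtration with first layer $\mathrm{N}(D')$ and last layer $\mathrm{N}(D'')$. The other layers are sums of objects induced from the stabilizers of nonempty proper subsets of $\pi$, and these stabilizers are proper subgroups. So the composite $\overline{\mathrm{N}}\colon\Mod_A^\omega\to\mathcal{Q}$ is exact, and it induces a homomorphism of graded rings
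\[
\nu\colon\pi_*A\longrightarrow\pi_*\End_{\mathcal{Q}}(A).
\]
Precomposing $\mathrm{N}$ with base change along $g\colon A\to A$, for $g\in\pi$, only reindexes the tensor factors by a translation which commutes with the action. Hence $\nu(ga)=\nu(a)$ for all $a\in\pi_*A$.

Since $M^\pi=0$, the endomorphism $\sum_{g\in\pi}g$ of $M$ vanishes. Modulo the ideal of $\pi_*B$ generated by all $gb-b$, each $g$ agrees with the identity, so the sum of the $g$ in the formal group of $W$ agrees with multiplication by $q$. The classes $[q]^*y_i$ therefore lie in this ideal. Consequently $\nu$ kills the classes $x_i=(qu)^*y_i$. Put $D=A\mm x$, which is $A\otimes_BR$ formed using $qu$. Then $\overline{\mathrm{N}}(D)$ is a Koszul object on zero maps, so it has the unit as a retract. This shows that
\[
A\in\langle \mathrm{N}(D),\ A^{\pi/H}\mid H\lneq\pi\rangle\subseteq\mathcal{T}.
\]

Let $W^\pi=\map(\pi,W)$ be the coinduced $\pi$-space. There are pointed equivariant maps $\delta\colon W\to W^\pi$ and $\sigma\colon W^\pi\to W$, given by $\delta(w)(g)=gw$ and $\sigma(\phi)=\sum_gg^{-1}\phi(g)$. They satisfy $\sigma\delta=q$. The map $B^{\otimes\pi}\to B$ factors through $\delta^*\colon R^{W^\pi}\to B$. Moreover, $R^{W^\pi}\otimes_{B^{\otimes\pi}}R\simeq R$, as the left side is the Koszul object on the coordinates of $W^\pi$. Hence
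\[
\mathrm{N}(D)\simeq A\otimes_{B^{\otimes\pi}}R\simeq A\otimes_{R^{W^\pi}}R,
\]
where the last tensor product is formed using $\delta\circ qu$. As $\sigma\delta\circ qu=q^2u$, the map $\sigma^*$ induces a map of equivariant $A$-algebras $R^Z\to\mathrm{N}(D)$. So $\mathrm{N}(D)\in\langle R^Z\rangle$.

We have shown that $A$ lies in the thick subcategory of $\mathcal{T}$ generated by modules over $R^Z$ and over the algebras $A^{\pi/H}$. Homotopy fixed points carry these to modules over $R^{Y'}$ and $R^{\widetilde Y/H}$, respectively, and they carry $A$ to $R^Y$.
\end{proof}

\subsection{$\pi$-finite spaces}

We use two theorems on $\pi$-finite spaces $\Phi$. The first is ambidexterity \cite[Thm.~5.2.1]{HL13}: for local systems of $K(t)$-local spectra on $\Phi$, the limit is naturally equivalent to the colimit.

The second is the character theorem of Lurie \cite{Lur19}, which extends \cite{HKR00,Sta13}; see also \cite[Sec.~1]{BM24}. For $0\le t\le n$, there is a $K(t)$-local commutative $E$-algebra $C_t$ such that $\pi_*(C_t\mm(u_0,\dots,u_{t-1}))$ is faithfully flat over $u_t^{-1}E_*/(u_0,\dots,u_{t-1})$. Moreover, there is an equivalence of $C_t$-algebras
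\[
C_t\otimes_EE^\Phi\simeq C_t^{\mathcal{L}\Phi},\qquad\mathcal{L}\Phi=\colim_j\map(B(\Z/p^j)^{n-t},\Phi),
\]
which is natural in $\Phi$. The space $\mathcal{L}\Phi$ is again $\pi$-finite. For $t=n$, one takes $C_n=E$.

\begin{prop}\label{prop:pifinite}
If $\Phi$ is $\pi$-finite and $U$ is a lattice space, then $E^{\Phi\times U}$ has enough points.
\end{prop}

\begin{proof}
By (E1) and Proposition \ref{prop:lattice}, $E^U$ is even regular, and $E^{\Phi\times U}\simeq E^\Phi\otimes_EE^U$ is module-finite over it. Let $\fp$ be a prime of $E^*(\Phi\times U)$, lying over the prime $\fq$ of $E_*$. Let $t$ be minimal with $u_t\notin\fq$, and let $K_\fq$ be the residue field of $E$ at $\fq$. By faithful flatness, $K_\fq\otimes_EC_t\ne0$, so it has $K_\fq$ as a retract. Hence the $E^\Phi$-module $K_\fq\otimes_EE^\Phi$ is a retract of
\[
K_\fq\otimes_EC_t\otimes_EE^\Phi\simeq\bigoplus_\alpha K_\fq\otimes_EC_t^{\Phi_\alpha},
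\]
where $\Phi_\alpha$ runs through the components of $\mathcal{L}\Phi$.

View $C_t$ as a $C_t^{\Phi_\alpha}$-algebra through a base point. We claim that $K_\fq\otimes_EC_t^{\Phi_\alpha}\in\langle C_t\rangle$. For $t=0$, this holds because $\Phi_\alpha$ is rationally acyclic. For $t\ge1$, let $J$ be a finite spectrum of type $t$. By ambidexterity, the constant $K(t)$-local system $J$ on $\Phi_\alpha$ is compact. It is thus a retract of $j_!J$ for some finite connected subcomplex $j\colon Z\to\Phi_\alpha$. Mapping into $C_t$, we find that $DJ\otimes C_t^{\Phi_\alpha}$ is a retract of $DJ\otimes C_t^Z\in\Thick(C_t)$. Since $K_\fq$ has height $t$, the module $K_\fq\otimes DJ$ is a nonzero sum of suspensions of $K_\fq$. This proves the claim.

The base point of $\Phi_\alpha$ is given by a map $BH_\alpha\to\Phi$ with $H_\alpha$ a finite abelian group, and it lifts to $\mathcal{L}BH_\alpha$. By naturality, the corresponding map $E^\Phi\to C_t$ factors through $E^{BH_\alpha}$. Hence $K_\fq\otimes_EE^\Phi\in\langle E^{BH_\alpha}\mid\alpha\rangle$. Tensoring with $E^U$ gives
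\[
\kappa(\fp)\in\langle K_\fq\otimes_EE^{\Phi\times U}\rangle\subseteq\langle E^{BH_\alpha\times U}\mid\alpha\rangle.
\]
The algebras $E^{BH_\alpha\times U}$ are module-finite over $E^U$, and they have enough points by Lemma \ref{lem:abelian}. Proposition \ref{prop:descent} finishes the proof.
\end{proof}

\subsection{Postnikov pieces}

\begin{thm}\label{thm:postnikov}
If $Y$ is an admissible Postnikov piece, then $R^Y$ has enough points.
\end{thm}

\begin{proof}
The ring $R^Y$ is Noetherian by Corollary \ref{cor:parameters}, so Proposition \ref{prop:descent} is available throughout. We may assume that $Y$ is connected, with fundamental group $\pi$. We induct on the rank of $Y$ and, for fixed rank, on $|\pi|$. In particular, $R^{\widetilde Y/H}$ has enough points for all $H\lneq\pi$.

\emph{Case 1: $\pi$ acts nontrivially on some $\pi_mY\otimes\Q$ with $m\ge2$.} Take $m$ minimal, and let $M$ be the image of $\pi_mY$ in the quotient of $\pi_mY\otimes\Q$ by its invariants. Then $M\neq0$ and $M^\pi=0$. By Lemma \ref{lem:lattice}(1), there is an isogeny from $\tau_{<m}Y$ to a lattice space, with connected fiber $\Phi$. As $\pi_1\Phi\to\pi$ is onto, the twisted cohomology groups $H^i(\Phi,M)$ are finite. So $H^*(\tau_{<m}Y,M)$ is torsion, and in particular so is the image of the $k$-invariant in $H^{m+1}(\tau_{<m}Y,M)$.

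A nonzero multiple of the projection $\pi_mY\to M$ is therefore induced by a class in $H^m(Y,M)$, that is, by an equivariant map $u\colon\widetilde Y\to K(M,m)$. The space $Y'$ of Proposition \ref{prop:zero} is a connected admissible Postnikov piece of smaller rank. We conclude by induction and Propositions \ref{prop:zero} and \ref{prop:descent}.

\emph{Case 2: the action is trivial and $Y$ is toral.} The $k$-invariant lies in $H^3(\pi,\Z_p^r)$, which is a quotient of $H^3(\pi,\Z^r)$. So there are a central extension $T\to G\to\pi$ by a torus and a mod $p$ equivalence $BG\to Y$ over $B\pi$. If $G$ is abelian, then $G\cong T\times\pi$, and Lemma \ref{lem:abelian} applies with $R'=R^{BT}$.

Otherwise we use projective bundles, as in \cite{Qui71,HKR00}. Let $\mathbb{P}$ be the projective space of an irreducible representation of $G$ of dimension greater than one. The group $G$ acts on $\mathbb{P}$ through $\pi$ and without fixed points. By the projective bundle theorem, $R^Y$ is a retract of $R^{\mathbb{P}_{hG}}$. A finite equivariant cell structure on $\mathbb{P}$ builds the latter from the module-finite algebras $R^{\widetilde Y/H}$ with $H\lneq\pi$, so Proposition \ref{prop:descent} applies.

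\emph{Case 3: the action is trivial and $R=E$.} By Lemma \ref{lem:lattice}(1), there is an isogeny $Y\to V$ to a lattice space, with fiber $\Phi$. It is classified by a map from $V$ to the $\pi$-finite space $B\mathrm{Aut}(\Phi)$. By Lemma \ref{lem:lattice}(2), there is an isogeny of lattice spaces $U\to V$ with $Y\times_VU\simeq\Phi\times U$.

By Proposition \ref{prop:lattice}, $E^0V\to E^0U$ is a finite map of regular local rings of the same dimension. It is free by the Auslander--Buchsbaum formula. So $E^{\Phi\times U}\simeq E^Y\otimes_{E^V}E^U$ is a nonzero finite free $E^Y$-module, and we conclude by Propositions \ref{prop:pifinite} and \ref{prop:descent}.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{thm}\label{thm:main}
Suppose that $X=B\cG$ for a $p$-local compact group $\cG$ and that $R$ is $p$-complete and even regular, or that $X$ is a higher $p$-local compact group and $R=E$. Then $R^X$ has enough points. In particular, $R^*X$ is Noetherian, and $\Mod_{C^*(X,R)}$ is canonically stratified and costratified.
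\end{thm}

\begin{proof}
The Postnikov piece $X_S$ is admissible in the first case, and it has the same cochains as an admissible one in the second. So $R^{X_S}$ has enough points by Theorem \ref{thm:postnikov}. By Propositions \ref{prop:finite} and \ref{prop:descent}, the same holds for $R^X$. Now apply Theorem \ref{thm:points}.
\end{proof}

\begin{cor}\label{cor:loop}
Let $X$ be a connected space such that $H^*(\Omega X,\F_p)$ is finitely generated as an algebra over the Steenrod algebra. Then $E^*X$ is Noetherian, and $\Mod_{C^*(X,E)}$ is canonically stratified and costratified.
\end{cor}

\begin{proof}
We show that $E^X$ has enough points. The hypothesis implies that $\pi_1X$ is finite, and it passes to all connected covers of $X$.

Suppose first that $\pi_1X$ is a $p$-group. By a theorem of Castellana, Crespo, and Scherer \cite[Thm.~7.3]{CCS07}, the $B\Z/p$-nullification of the unit component of $\Omega X$ has finite mod $p$ cohomology. Moreover, the fiber of the nullification map has finitely many nonzero homotopy groups, each a finite sum of cyclic $p$-groups and copies of $\Z/p^\infty$. Put $X'=P_{\Sigma B\Z/p}X$, so that $\Omega X'\simeq P_{B\Z/p}\Omega X$ \cite[Ch.~3]{DF96}. The fiber of $X\to X'$ is then simply connected, and its $p$-completion is a Postnikov piece.

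Since $\pi_1X'$ is a finite $p$-group, $p$-completion preserves fibrations over $X'$ \cite[II.5]{BK72}. So $(X')_p^\wedge$ is the classifying space of a $p$-compact group, and hence of a $p$-local compact group \cite[Thm.~10.7]{BLO07}. Therefore $X_p^\wedge$ is a higher $p$-local compact group. As $X\to X_p^\wedge$ is a mod $p$ equivalence, Theorem \ref{thm:main} applies.

In general, let $X_1\to X$ be the cover corresponding to a Sylow $p$-subgroup of $\pi_1X$. By the case just treated, $E^{X_1}$ has enough points, and the universal cover of $X$ has Noetherian $E$-cohomology and hence has parameters. By Lemma \ref{lem:covers}, $E^X$ is Noetherian and $E^{X_1}$ is module-finite over it. The transfer makes $E^X$ a retract of $E^{X_1}$, so Proposition \ref{prop:descent} applies.
\end{proof}

The general theory of \cite{BIK11a,BIK12}, summarized in \cite[Secs.~2.3--2.4]{BCHV19}, now gives the following.

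\begin{cor}
Let $A=C^*(X,R)$ be as in Theorem \ref{thm:main} or Corollary \ref{cor:loop}.
\begin{enumerate}
\item Support and cosupport give bijections from the localizing and from the colocalizing subcategories of $\Mod_A$ to the subsets of $\Spec^h(R^*X)$.
\item The thick subcategories of compact $A$-modules correspond to the specialization closed subsets of $\Spec^h(R^*X)$.
\item Every smashing subcategory of $\Mod_A$ is generated by compact modules.
\item For all $A$-modules $M$ and $N$,
\begin{align*}
\supp(M\otimes_AN)&=\supp(M)\cap\supp(N),\\
\cosupp(\Hom_A(M,N))&=\supp(M)\cap\cosupp(N).
\end{align*}
\end{enumerate}
\end{cor}

We end with the example announced in the introduction.

\begin{ex}\label{ex:sharp}
Let $X$ be the mapping torus of the self-map $(y,z)\mapsto(y+z,z)$ of $K(\Z^2,2)$. This map has order $p$ on $\F_p[y,z]$, so the Wang sequence shows that $H^*(X,\F_p)$ is Noetherian.

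An invariant series $\phi\in E_0[[y,z]]$ satisfies $\phi([a](z),z)=\phi(0,z)$ for all $a\in\Z$. Thus $\phi(y,z)-\phi(0,z)$ is divisible by infinitely many distinct primes $y-[a](z)$, and it vanishes. Hence $E^0X=E_0[[z]]$. The module of coinvariants $E^1X$ has square zero, and it surjects onto $E_0[[y]]$ with $z$ acting by zero. So $E^*X$ is not Noetherian, and $\Spec^h(E^*X)=\Spec(E_0[[z]])$.

This spectrum does not even classify thick subcategories. Let $X'\simeq K(\Z,2)\times S^1$ be the circle bundle with Euler class $z$, and put $B=E^{X'}\simeq E^X\mm z$. Both $B$ and $B\mm y$ are compact $E^X$-modules whose homotopy has support $V(z)$. The ring $B\otimes_{E^X}B$ is the cochain algebra of the trivial circle bundle $X'\times_XX'\to X'$. The two classes $y$ in it agree on the diagonal section, so their difference is nilpotent. Therefore $B[y^{-1}]\otimes_{E^X}(B\mm y)=0$, while $B[y^{-1}]\otimes_{E^X}B\neq0$. It follows that $B\notin\Loc(B\mm y)$.
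\end{ex}

\end{document}
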